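\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title{The exact $L^p$ norm of the $(\kappa,a)$-generalized\\ Fourier transform for $a=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sharp Hausdorff--Young inequality of Babenko and Beckner is proved for the $(0,1)$-generalized Fourier transform, the unitary inversion operator of the minimal representation of the conformal group. It holds in every dimension $m\ge2$, for all $1<p\le2$ and for functions without any symmetry. The extremal functions are determined and the sharp entropic uncertainty principle follows. The proof splits the kernel, in parabolic coordinates, into two Dunkl kernels that share one angular variable. For $a>1$, $a\neq2$, the Babenko--Beckner constant is shown to fail for every reflection group and every $1<p<2$.

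For groups of sign changes, multiplicities at least $1/2$ and $p\le3/2$, sharp inequalities are obtained for the Dunkl transform and for the $(\kappa,1)$-generalized Fourier transform.

~\\

{\em Keywords}: Generalized Fourier transform, Dunkl transform, Hausdorff--Young inequality, Sharp constant, Entropic uncertainty principle
~\\

{\em Mathematics Subject Classification:} 42B10, 43A32, 33C52, 26D15
\end{abstract}

\tableofcontents

\section{Introduction}

The $(\kappa,a)$-generalized Fourier transform $\cF_{\kappa,a}$ of Ben Sa\"id, Kobayashi and \O rsted \cite{SKO} is built around two special cases. For $a=2$ it is the Dunkl transform, and $\cF_{0,2}$ is the Fourier transform. For $a=1$ and $\kappa=0$ it is the unitary inversion operator of the minimal representation of $O(m+1,2)$ \cite{KM}. Constales, De Bie and Lian \cite{CDL} computed the kernel for $\kappa=0$ and $a=2/n$ and proved that it is bounded by $1$. Further bounds were found in \cite{GIT,DLM}. By interpolation, a bound by $1$ gives the Hausdorff--Young inequality with constant $1$. From that inequality Johansen \cite{Jo} derived an entropic uncertainty principle, and he drew attention to the open question of the sharp inequalities.

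For the Fourier transform the best constant is attained by Gaussians, a theorem of Babenko \cite{Ba} and Beckner \cite{Be}. The corresponding statement for $\cF_{\kappa,a}$ reads
\begin{equation}\label{BB}
\|\cF_{\kappa,a}f\|_q\le\biggl(\frac{p^{1/p}}{q^{1/q}}\biggr)^{\frac{2\langle\kappa\rangle+m-2+a}{a}}\|f\|_p,\qquad 1<p\le2,\quad \frac1p+\frac1q=1,
\end{equation}
with equality for $f=e^{-|x|^a/a}$. The classical proofs depend on the translations of $\mR^m$, which are lost as soon as $a\ne2$ or $\kappa\ne0$. The purpose of this paper is to prove (\ref{BB}) for $a=1$.

The idea is already visible in the kernel of $\cF_{0,1}$, which is
\[
K_1^m(x,y)=\Gamma\Bigl(\frac{m-1}{2}\Bigr)\tilde J_{\frac{m-3}{2}}\Bigl(\sqrt{2(|x||y|+\langle x,y\rangle)}\Bigr),\qquad \tilde J_\nu(z)=(z/2)^{-\nu}J_\nu(z),
\]
see \cite{SKO,CDL}. Write $x=(rs\,\omega,(r^2-s^2)/2)$ and $y=(\rho\tau\,\eta,(\rho^2-\tau^2)/2)$ with $\omega,\eta\in S^{m-2}$. Then $2(|x||y|+\langle x,y\rangle)=|s\tau\omega+r\rho\eta|^2$, and therefore
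\[
K_1^m(x,y)=\int_{S^{m-2}}e^{-i\langle s\omega,\tau\zeta\rangle}\,e^{-i\langle r\zeta,\rho\eta\rangle}\,d\sigma(\zeta),
\]
with $\sigma$ the uniform probability measure. So $\cF_{0,1}$ consists of two ordinary Fourier transforms of $\mR^{m-1}$, applied one after the other. They use different radii but the same sphere. Beckner's inequality can be applied to each of them, and the step between the two costs nothing, because $\sigma$ is a probability measure.

The results are the following. Theorem \ref{fact} gives this factorization for every reflection group that fixes a non-zero vector. Theorem \ref{main} proves (\ref{BB}) for $\kappa=0$ and $a=1$, in all dimensions $m\ge2$ and for all $p$. Corollary \ref{entropy} is the sharp entropic uncertainty principle, and Theorem \ref{extr} lists the extremal functions. Theorem \ref{fail} shows that (\ref{BB}) is false for $a>1$, $a\ne2$, whatever the group. Hence, for $\kappa=0$ and $a\ge1$, the inequality holds exactly when $a=1$ or $a=2$. For groups of sign changes, multiplicities at least $1/2$ and $p\le3/2$, Theorem \ref{dunkl} gives sharp inequalities for the Dunkl transform, and Theorem \ref{sign} proves (\ref{BB}) for $a=1$ and arbitrary complex-valued functions.

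Some special cases were available before. For radial functions (\ref{BB}) concerns the Hankel transform, which was treated by Fitouhi \cite{Fi}. The norm of the one-dimensional Dunkl transform was studied by Bouzeffour \cite{Bo}, to our knowledge for even integers $q$. For $m=2,3,5,9$, Theorem \ref{main} can be deduced from Beckner's theorem by means of the Hopf maps $\mR^{2(m-1)}\to\mR^m$. Parabolic coordinates are classical in the theory of the hydrogen atom, and the use of Minkowski's inequality to combine two transforms is taken from \cite{Be}.

We do not settle (\ref{BB}) for all parameters. The range $a<1$, general reflection groups with $a\in\{1,2\}$, and the Dunkl transform of arbitrary complex-valued functions are not covered.

Section \ref{prelim} collects the results that are used. Section \ref{sec3} contains the factorization, the case $\kappa=0$ and the counterexamples. Section \ref{sec4} treats the groups of sign changes.

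\section{Preliminaries}
\label{prelim}

The notation for Dunkl operators is that of \cite{DX,SKO}. Let $\mathcal R\subset\mR^m$ be a reduced root system with reflection group $G$, and let $\kappa\ge0$ be a multiplicity function. Put
\[
\upsilon_\kappa(x)=\prod_{\alpha\in\mathcal R_+}|\langle x,\alpha\rangle|^{2\kappa(\alpha)},\qquad \langle\kappa\rangle=\sum_{\alpha\in\mathcal R_+}\kappa(\alpha),\qquad N=\frac{2\langle\kappa\rangle+m-2+a}{a},
\]
where $a>0$. We assume $m\ge2$, except that $m=1$ is allowed for $a=2$. Let $\cH_j$ be the space of Dunkl harmonics of degree $j$. Every homogeneous polynomial of degree $k$ is a sum of terms $|x|^{2n}Y$ with $Y\in\cH_{k-2n}$, and the spaces $\cH_j$ are mutually orthogonal on the unit sphere for the weight $\upsilon_\kappa$.

All norms $\|\cdot\|_p$ are taken with respect to
\[
d\mu_{\kappa,a}(x)=c_{\kappa,a}|x|^{a-2}\upsilon_\kappa(x)\,dx,\qquad\text{normalized by}\quad\int e^{-|x|^a/a}\,d\mu_{\kappa,a}(x)=1.
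\]
The transform is determined by its eigenfunctions, in which $L_n^{(\alpha)}$ denotes a Laguerre polynomial.

\begin{theorem}\label{eig}\cite{SKO}
The functions
\[
\Phi_{Y,n}(x)=Y(x)\,L_n^{(N-1+2j/a)}\Bigl(\frac2a|x|^a\Bigr)e^{-|x|^a/a},\qquad Y\in\cH_j,\quad j,n\ge0,
\]
span a dense subspace of $L^2(\mu_{\kappa,a})$ and are orthogonal for different pairs $(j,n)$. The operator $\cF_{\kappa,a}$ is unitary, and $\cF_{\kappa,a}\Phi_{Y,n}=e^{-i\pi(n+j/a)}\Phi_{Y,n}$.
\end{theorem}

We write $B_{\kappa,a}$ for the kernel of $\cF_{\kappa,a}$ with respect to $\mu_{\kappa,a}$. The Dunkl transform is $\cF_\kappa=\cF_{\kappa,2}$. Its kernel $E_\kappa=B_{\kappa,2}$ is symmetric, and $E_0(x,y)=e^{-i\langle x,y\rangle}$.

Throughout, $1<p\le2$, $q=p/(p-1)$ and
\[
A_p=p^{1/p}q^{-1/q},\qquad \|\cF_{\kappa,a}\|_{p\to q}=\sup_{0\ne f\in L^2\cap L^p}\frac{\|\cF_{\kappa,a}f\|_q}{\|f\|_p}.
\]
The function $f_0=e^{-|x|^a/a}$ is fixed by $\cF_{\kappa,a}$, and $\|f_0\|_p=p^{-N/p}$ by scaling. Hence
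\begin{equation}\label{lower}
\|\cF_{\kappa,a}\|_{p\to q}\ge A_p^N,
\end{equation}
and (\ref{BB}) says that equality holds here. For the Fourier transform this is the following theorem. By a \emph{Gaussian} on $\mR^d$ we mean a function $c\,e^{-\langle u,Au\rangle+\langle b,u\rangle}$ with $c\in\mC\setminus\{0\}$, $b\in\mC^d$ and $A$ real and positive definite. The Fourier transform of a Gaussian is a Gaussian.

\begin{theorem}\label{beck}\cite{Be,Li}
On $\mR^d$ one has $\|\cF_0h\|_q\le A_p^{d/2}\|h\|_p$. If $1<p<2$ and $h\neq0$, equality holds if and only if $h$ is a Gaussian.
\end{theorem}

In a mixed norm such as $\|\cdot\|_{L^q_sL^p_r}$ the rightmost norm is taken first. Minkowski's inequality states that, for $h\ge0$,
\begin{equation}\label{mink}
\|h\|_{L^q_sL^p_r}\le\|h\|_{L^p_rL^q_s}.
\end{equation}
If $p<q$ and both sides are finite and equal, then $h(r,s)=\alpha(r)\beta(s)$ almost everywhere \cite[Theorem 2.4]{LL}. Two standard consequences will be needed.

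\begin{lemma}\label{tensor}
Let $T_1,T_2$ be linear operators from $L^p$ to $L^q$ with norms $C_1,C_2$. Then $T_1\otimes T_2$ has norm at most $C_1C_2$. Moreover $T_1$, acting componentwise on functions with values in the Hilbert space $\mC^n$, has norm $C_1$.
\end{lemma}
\begin{proof}
For the first statement, estimate $T_1$, apply (\ref{mink}), and estimate $T_2$. For the second, let $e$ range over the unit sphere of $\mC^n$, so that $\|\langle v,e\rangle\|_{L^q_e}=c|v|$ with a constant $c>0$. Then
\[
c\|T_1F\|_q\le C_1\|\langle F,e\rangle\|_{L^q_eL^p}\le C_1\|\langle F,e\rangle\|_{L^pL^q_e}=cC_1\|F\|_p.\qedhere
\]
\end{proof}

Finally, for $\delta>0$ put
\[
d\nu_\delta(r)=\frac{r^{\delta-1}\,dr}{2^{\delta/2-1}\Gamma(\delta/2)},\qquad H_\delta f(\rho)=\Gamma(\delta/2)\int_0^\infty\tilde J_{\delta/2-1}(r\rho)f(r)\,d\nu_\delta(r).
\]
The Hankel transform $H_\delta$ is unitary on $L^2(\nu_\delta)$, and
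\begin{equation}\label{hg}
H_\delta(e^{-tr^2/2})(\rho)=t^{-\delta/2}e^{-\rho^2/2t},\qquad t>0.
\end{equation}
For a root system in $\mR^d$ we have, in polar coordinates, $\mu_{\kappa,2}=\nu_\delta\otimes\sigma_\kappa$. Here $\delta=d+2\langle\kappa\rangle$, and $\sigma_\kappa$ is the probability measure on $S^{d-1}$ with density proportional to $\upsilon_\kappa$.

\section{The norm of the $(\kappa,a)$-generalized Fourier transform}
\label{sec3}

\subsection{Factorization of the kernel when $a=1$}
\label{secfact}

In this subsection $G$ fixes a non-zero vector, which we take to be $e_m$. Put $d=m-1$ and $x=(\ux,x_m)$ with $\ux\in\mR^d$. The roots lie in $\mR^d$, so there is also a Dunkl transform $\cF_\kappa$ on $\mR^d$. For $a=1$ the number $N$ equals $\delta=d+2\langle\kappa\rangle$.

Parabolic coordinates are defined by
\[
\ux=rs\,\omega,\qquad x_m=\frac{r^2-s^2}{2},\qquad r,s>0,\quad\omega\in S^{d-1}.
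\]
They satisfy
\begin{equation}\label{para}
r^2=|x|+x_m,\qquad s^2=|x|-x_m,\qquad|\ux|^2=r^2s^2.
\end{equation}
The Jacobian of $(r,s)\mapsto(rs,(r^2-s^2)/2)$ has modulus $r^2+s^2=2|x|$. Thus $|x|^{-1}\upsilon_\kappa(x)\,dx=2(rs)^{\delta-1}\upsilon_\kappa(\omega)\,dr\,ds\,d\omega$. Since $e^{-|x|}=e^{-r^2/2}e^{-s^2/2}$, the normalizations agree and
\[
d\mu_{\kappa,1}(x)=d\nu_\delta(r)\,d\nu_\delta(s)\,d\sigma_\kappa(\omega).
\]
A function $f(r,s,\omega)$ can be read in two ways as a family of functions on $\mR^d$. Let $\cF'$ be the Dunkl transform in the variable $r\omega$, with $s$ fixed. Let $\cF''$ be the Dunkl transform in the variable $s\omega$, with $r$ fixed. Both are unitary on $L^2(\mu_{\kappa,1})$.

\begin{theorem}\label{fact}
We have $\cF_{\kappa,1}=\cF'\cF''$. In terms of kernels, if $y$ has the parabolic coordinates $(\rho,\tau,\eta)$, then
\[
B_{\kappa,1}(x,y)=\int_{S^{d-1}}E_\kappa(s\omega,\tau\zeta)\,E_\kappa(r\zeta,\rho\eta)\,d\sigma_\kappa(\zeta).
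\]
\end{theorem}
\begin{proof}
Let $\cP_k$ be the space of functions $P(x,|x|)e^{-|x|}$, where $P$ is a polynomial of degree at most $k$ in $m+1$ variables. By the harmonic decomposition on $\mR^m$, it is spanned by the functions $\Phi_{Y,n}$ of Theorem \ref{eig} with $a=1$ and $j+n\le k$. Hence $\cF_{\kappa,1}=(-1)^k$ on the orthogonal complement of $\cP_{k-1}$ in $\cP_k$.

Now let $Y$ be a Dunkl harmonic of degree $l$ on $\mR^d$, and put
\[
\Psi=Y(\omega)\,(rs)^l\,L_{n_1}^{(l+\delta/2-1)}(r^2)\,L_{n_2}^{(l+\delta/2-1)}(s^2)\,e^{-(r^2+s^2)/2}.
\]
These functions are orthogonal for different triples $(l,n_1,n_2)$. We have $Y(\omega)(rs)^l=Y(\ux)$. By (\ref{para}) and the harmonic decomposition on $\mR^d$, the functions $\Psi$ with $l+n_1+n_2\le k$ therefore span $\cP_k$. Theorem \ref{eig} for $a=2$ gives
\[
\cF'\Psi=(-i)^{l+2n_1}\Psi,\qquad\cF''\Psi=(-i)^{l+2n_2}\Psi.
\]
So $\cF'\cF''$ also equals $(-1)^k$ on the complement of $\cP_{k-1}$ in $\cP_k$. The union of the $\cP_k$ is dense, and the two operators coincide. The kernel formula follows by composing the two bounded kernels.
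\end{proof}

\begin{remark}
The kernel formula can also be obtained by comparing the expression for $B_{\kappa,1}$ in \cite{SKO} with R\"osler's radial product formula \cite{Ro}.
\end{remark}

Let $M_p(\kappa)$ be the best constant in the following inequality for the Dunkl transform on $\mR^d$, in which the sphere carries only an $L^2$ norm:
\begin{equation}\label{M}
\|\cF_\kappa h\|_{L^q_rL^2_\omega}\le M_p(\kappa)\|h\|_p,\qquad h\in L^2\cap L^p.
\end{equation}
As $E_\kappa$ is symmetric, duality gives
\begin{equation}\label{Mdual}
\|\cF_\kappa h\|_q\le M_p(\kappa)\|h\|_{L^p_rL^2_\omega},\qquad h\in L^2.
\end{equation}

\begin{corollary}\label{red}
$\|\cF_{\kappa,1}\|_{p\to q}\le M_p(\kappa)^2$.
\end{corollary}
\begin{proof}
Let $f\in L^2\cap L^p$, $g=\cF''f$ and $M=M_p(\kappa)$. Apply (\ref{Mdual}) for each $s$, then (\ref{mink}), and then (\ref{M}) for each $r$:
\[
\|\cF'g\|_q\le M\|g\|_{L^q_sL^p_rL^2_\omega}\le M\|g\|_{L^p_rL^q_sL^2_\omega}\le M^2\|f\|_p.\qedhere
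\]
\end{proof}

\subsection{The exact norm when $\kappa=0$ and $a=1$}

For $\kappa=0$ we have $\delta=d=m-1$. The $L^2$ norm on the sphere is at most the $L^q$ norm, so Theorem \ref{beck} gives $M_p(0)\le A_p^{d/2}$. Together with Corollary \ref{red} and (\ref{lower}), this proves our main result.

\begin{theorem}\label{main}
For $m\ge2$ and $1<p\le2$,
\[
\|\cF_{0,1}\|_{p\to q}=\biggl(\frac{p^{1/p}}{q^{1/q}}\biggr)^{m-1}.
\]
\end{theorem}

For a probability density $\varrho$ with respect to $\mu_{0,1}$, let $S(\varrho)=-\int\varrho\log\varrho\,d\mu_{0,1}$. The Hausdorff--Young inequality with constant $1$ bounds the sum of entropies below by $0$, see \cite{Jo}. The best bound is as follows.

\begin{corollary}\label{entropy}
Let $f\in L^1\cap L^2$ with $\|f\|_2=1$, and suppose that $S(|f|^2)$ and $S(|\cF_{0,1}f|^2)$ are finite. Then
\[
S(|f|^2)+S(|\cF_{0,1}f|^2)\ge2(m-1)(1-\log2).
\]
Equality holds for $f=2^{(m-1)/2}e^{-|x|}$.
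\end{corollary}
\begin{proof}
As a function of $\theta=1/p\in[1/2,1)$, the quantity
\[
(m-1)\log A_p+\log\|f\|_p-\log\|\cF_{0,1}f\|_q
\]
is non-negative and vanishes at $\theta=1/2$. Its right derivative there is
\[
2(m-1)(\log2-1)+S(|f|^2)+S(|\cF_{0,1}f|^2).
\]
Differentiation under the integral sign is allowed, because difference quotients of $p\mapsto|f|^p$ are monotone. For the given $f$ the quantity vanishes identically.
\end{proof}

\subsection{The extremal functions}

By Theorem \ref{main}, $\cF_{0,1}$ extends continuously to $L^p$. The equality cases turn out to be the exponentials of the linear forms that are negative on the light cone $\{(|x|,x):x\neq0\}$.

\begin{theorem}\label{extr}
Let $m\ge3$, $1<p<2$ and $0\ne f\in L^p(\mu_{0,1})$. Then $\|\cF_{0,1}f\|_q=A_p^{m-1}\|f\|_p$ if and only if
\[
f(x)=c\,e^{-t|x|+\langle v,x\rangle},\qquad c\in\mC\setminus\{0\},\quad v\in\mR^m,\quad t>|v|.
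\]
\end{theorem}
\begin{proof}
Put $C=A_p^{d/2}$ and $g=\cF''f$. Theorem \ref{beck}, H\"older's inequality on the sphere, (\ref{mink}) and again Theorem \ref{beck} give
\begin{equation}\label{chain}
\|\cF'g\|_q\le C\|g\|_{L^q_sL^p_rL^p_\omega}\le C\|g\|_{L^q_sL^p_rL^q_\omega}\le C\|g\|_{L^p_rL^q_sL^q_\omega}\le C^2\|f\|_p.
\end{equation}
This holds for all $f\in L^p$, and $\cF_{0,1}f=\cF'g$ by continuity. Equality in the four steps means, in this order and up to null sets:
\begin{enumerate}
\item for each $s$, the function $r\omega\mapsto g(r,s,\omega)$ is zero or a Gaussian;
\item $|g|$ does not depend on $\omega$;
\item $\|g\|_{L^q_\omega}=\alpha(r)\beta(s)$;
\item for each $r$, the function $s\omega\mapsto g(r,s,\omega)$ is zero or a Gaussian.
\end{enumerate}
A Gaussian with radial modulus has the form $c\,e^{-a_0|u|^2+i\langle b,u\rangle}$ with $a_0>0$ and $b$ real. Since $g\ne0$, the four conditions first give $|g|=c_0e^{-a_1r^2-a_2s^2}$ with $c_0,a_1,a_2>0$. They then give
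\[
g(r,s,\omega)\,e^{a_1r^2+a_2s^2}=c_1(r)e^{is\langle b_1(r),\omega\rangle}=c_2(s)e^{ir\langle b_2(s),\omega\rangle}
\]
for almost all $(r,s)$, with $b_1,b_2$ real and $|c_1|=|c_2|=c_0$. Thus $e^{i\langle sb_1(r)-rb_2(s),\omega\rangle}$ is constant on the sphere. As $d\ge2$, this forces $sb_1(r)=rb_2(s)$. Hence $b_1(r)=rb$ and $b_2(s)=sb$ for a fixed $b\in\mR^d$, and $c_1=c_2$ is constant. We have found
\begin{equation}\label{gform}
g=c_1\,e^{-a_1r^2-a_2s^2+irs\langle b,\omega\rangle}.
\end{equation}
Conversely, every function (\ref{gform}) satisfies the four conditions.

Inverting the Fourier transform in $s\omega$ shows that (\ref{gform}) is equivalent to
\[
f=c\,\exp\Bigl(-a_1r^2-\frac{|s\omega+rb|^2}{4a_2}\Bigr).
\]
The exponent is a real linear form in $r^2$, $s^2$ and $rs\omega$. By (\ref{para}) it equals $-t|x|+\langle v,x\rangle$, and it is negative for $x\ne0$, so $t>|v|$. Every pair $(t,v)$ with $t>|v|$ occurs, because
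\[
t|x|-\langle v,x\rangle=\frac{t^2-|v|^2}{2(t+v_m)}\,r^2+\frac{t+v_m}{2}\,\Bigl|s\omega-\frac{r\,\underline v}{t+v_m}\Bigr|^2.\qedhere
\]
\end{proof}

\subsection{Failure of the inequality when $a>1$, $a\ne2$}

In this subsection the group and the multiplicity function are arbitrary. We test (\ref{BB}) on perturbations of $f_0$. This is the second order test that Weissler \cite{We} used for the Hermite semigroup.

\begin{theorem}\label{fail}
Let $m\ge2$, $a>1$, $a\ne2$ and $1<p<2$. Then $\|\cF_{\kappa,a}\|_{p\to q}>A_p^N$.
\end{theorem}
\begin{proof}
For $w=e^{i\vartheta}$ and small real $\varepsilon$, let $f=(1+\varepsilon wx_1)f_0$. Since $x_1\in\cH_1$, Theorem \ref{eig} gives $\cF_{\kappa,a}f=(1+\varepsilon e^{-i\pi/a}wy_1)f_0$. Under the probability measure $p^Nf_0^p\,d\mu_{\kappa,a}$, the coordinate $x_1$ has mean zero and all moments. By scaling its variance is $Vp^{-2/a}$, with $V>0$ independent of $p$. Taylor's formula yields
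\[
\log\frac{\|f\|_p}{\|f_0\|_p}=\frac{\varepsilon^2}{2}Vp^{-2/a}\bigl((p-1)\cos^2\vartheta+\sin^2\vartheta\bigr)+O(|\varepsilon|^3).
\]
The same formula holds for $\cF_{\kappa,a}f$, with $q$ and $\vartheta-\pi/a$ in place of $p$ and $\vartheta$.

Put $t=p-1=p/q=1/(q-1)$ and $\sigma=2/a-1$. If (\ref{BB}) holds, a comparison of the terms in $\varepsilon^2$ gives
\[
t^\sigma\bigl(1+t-(1-t)\cos(2\vartheta-\pi\sigma)\bigr)\le1+t-(1-t)\cos2\vartheta
\]
for all $\vartheta$. Optimizing in $\vartheta$, we obtain
\begin{equation}\label{local}
(1-t)\,|1-t^\sigma e^{i\pi\sigma}|\le(1+t)(1-t^\sigma).
\end{equation}
For $a>2$ we have $\sigma<0$, and the right-hand side is negative. For $1<a<2$ we have $0<\sigma<1$. Write $t=e^{-2u}$ with $u>0$, and use
\[
|1-t^\sigma e^{i\pi\sigma}|^2=(1-t^\sigma)^2+4t^\sigma\sin^2(\pi\sigma/2).
\]
Then (\ref{local}) becomes
\[
\sin\frac{\pi\sigma}{2}\le\frac{\sinh\sigma u}{\sinh u}.
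\]
This is false, as the left-hand side exceeds $\sigma$ and the right-hand side is less than $\sigma$.
\end{proof}

Theorems \ref{beck}, \ref{main} and \ref{fail} combine to a complete answer for $\kappa=0$ and $a\ge1$.

\begin{corollary}
Let $\kappa=0$, $m\ge2$, $a\ge1$ and $1<p<2$. Then (\ref{BB}) holds if and only if $a=1$ or $a=2$.
\end{corollary}

\begin{remark}
For $a<1$ we have $\sigma>1$, and (\ref{local}) is satisfied. The test says nothing in that range.
\end{remark}

\section{Dunkl transform associated to the group $\mZ_2^d$}
\label{sec4}

For $\kappa\ne0$ the constant $M_p(\kappa)$ cannot be read off from Beckner's theorem. We compute it for the groups of sign changes, by comparing the two values $f(\pm x)$ with a function on a sphere of dimension $2\kappa$.

\subsection{The Hankel transform}

The next lemma is the Babenko inequality for the Hankel transform, see \cite{Fi}. We need it for all real $\delta\ge1$ and all $p$, and include a proof. The proof adapts the flow that Janson \cite{Ja} used for the Hermite semigroup.

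\begin{lemma}\label{hankel}
For real $\delta\ge1$ we have $\|H_\delta f\|_{L^q(\nu_\delta)}\le A_p^{\delta/2}\|f\|_{L^p(\nu_\delta)}$.
\end{lemma}
\begin{proof}
The case $\delta=1$ is Theorem \ref{beck} for even functions, and $p=2$ is Plancherel's theorem. Let $\delta>1$ and $p<2$.

\emph{Step 1: reformulation.} By density we may take $f=P(r^2)e^{-r^2/2p}$ with a polynomial $P$. Let $\cL=4R\partial_R^2+2\delta\partial_R$, and put $P_\theta=e^{p(1-\theta)\cL/2}P$ for $0\le\theta\le1$. Then
\[
H_\delta f(\rho)=p^{\delta/2}e^{-p\rho^2/2}P_0(-p^2\rho^2).
\]
To see this, compare the coefficients of $\varepsilon^n$ for $P(R)=e^{\varepsilon R}$, using (\ref{hg}) and
\[
e^{p\cL/2}e^{\varepsilon R}=(1-2p\varepsilon)^{-\delta/2}e^{\varepsilon R/(1-2p\varepsilon)}.
\]
Let $d\gamma_t=t^{-\delta/2}e^{-r^2/2t}d\nu_\delta$, with $\gamma_0$ the unit mass at $0$, and let $z=i\sqrt{p-1}$. After the substitution $v=\sqrt{pq}\,\rho$, the lemma takes the form
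\begin{equation}\label{goal}
\Bigl(\int|P_0(z^2v^2)|^q\,d\gamma_1(v)\Bigr)^{p/q}\le\int|P_1(u^2)|^p\,d\gamma_1(u).
\end{equation}

\emph{Step 2: a differential identity.} Let $\pi$ be the probability measure on $[-1,1]$ with density proportional to $(1-c^2)^{(\delta-3)/2}$. Put
\[
L_u=\partial_u^2+\frac{\delta-1}{u}\partial_u,\qquad\Lambda=(1-c^2)\partial_c^2-(\delta-1)c\,\partial_c,
\]
\[
D_u=L_u+u^{-2}\Lambda,\qquad\nabla_u=\bigl(\partial_u,\,u^{-1}\sqrt{1-c^2}\,\partial_c\bigr),
\]
and define $L_v$, $D_v$, $\nabla_v$ in the same way. Consider
\[
F=P_\theta(R),\qquad R=u^2+2zuvc+z^2v^2.
\]
Direct computation gives
\[
D_uF=(\cL P_\theta)(R),\qquad D_vF=z^2(\cL P_\theta)(R),\qquad2\partial_\theta F=-p\,(\cL P_\theta)(R).
\]
Since $1-z^2=p$, it follows that $(D_u-D_v+2\partial_\theta)F=0$. Moreover $\nabla_vF=z\,O\,\nabla_uF$, where $O$ is the real orthogonal matrix with rows $(c,\sqrt{1-c^2})$ and $(\sqrt{1-c^2},-c)$.

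As $q>2$, the function $|F|^q$ is of class $C^2$. Where $F\ne0$, write $\nabla_uF=(\alpha+i\beta)F/|F|$ with $\alpha,\beta\in\mR^2$. The chain rule and $(p-1)(q-1)=1$ give
\begin{align*}
D_u|F|^q&=q|F|^{q-2}\bigl({\rm Re}\,(\bar FD_uF)+(q-1)|\alpha|^2+|\beta|^2\bigr),\\
D_v|F|^q&=q|F|^{q-2}\bigl({\rm Re}\,(\bar FD_vF)+(p-1)|\alpha|^2+|\beta|^2\bigr).
\end{align*}
Therefore
\begin{equation}\label{ident}
(D_u-D_v+2\partial_\theta)|F|^q=q(q-p)|F|^{q-2}|\alpha|^2,
\end{equation}
where both sides are zero at the zeros of $F$.

\emph{Step 3: monotonicity.} Put
\[
U(\theta,u)=\iint|F|^q\,d\pi(c)\,d\gamma_{1-\theta}(v),\qquad I(\theta,u)=\iint|F|^{q-2}|\alpha|^2\,d\pi(c)\,d\gamma_{1-\theta}(v).
\]
We use two integrations by parts. First, $\int\Lambda h\,d\pi=0$ for $h\in C^2[-1,1]$. Second, $\frac{d}{dt}\int h\,d\gamma_t=\frac12\int L h\,d\gamma_t$ for even $h\in C^2(\mR)$ whose derivatives up to order two grow polynomially. The function $\int|F|^q\,d\pi$ is of this kind in both $u$ and $v$. Hence (\ref{ident}) integrates to
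\[
(L_u+2\partial_\theta)U=q(q-p)I.
\]
The Cauchy--Schwarz inequality gives $(\partial_uU)^2\le q^2UI$. For $\varepsilon>0$ we conclude that
\[
(L_u+2\partial_\theta)(U+\varepsilon)^{p/q}=\frac pq(U+\varepsilon)^{p/q-1}\Bigl(q(q-p)I-\frac{q-p}{q}\,\frac{(\partial_uU)^2}{U+\varepsilon}\Bigr)\ge0.
\]
So $\int(U+\varepsilon)^{p/q}\,d\gamma_\theta(u)$ is non-decreasing in $\theta$. Compare $\theta=0$ with $\theta=1$ and let $\varepsilon\to0$. The result is (\ref{goal}).
\end{proof}

\subsection{Sharp inequalities for the Dunkl transform}

Let $G=\mZ_2^d$ act on $\mR^d$ by sign changes, with multiplicities $\kappa_1,\dots,\kappa_d$. The Dunkl transform is then the tensor product of $d$ one-dimensional ones. For a function $f$ on $\mR^d$ define
\[
[f](x)=\Bigl(2^{-d}\sum_{g\in G}|f(g\cdot x)|^2\Bigr)^{1/2}.
\]
The restriction $p\le3/2$ comes from the following comparison, which is familiar in probability theory, see \cite{Pi}.

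\begin{lemma}\label{comp}
Let $q\ge3$ and $b_0,b_1\in\mC^n$. Let $Z$ be a bounded, real, symmetric random variable with $\mathbb EZ^2=1$. Then
\[
\tfrac12\bigl(|b_0+b_1|^q+|b_0-b_1|^q\bigr)\le\mathbb E|b_0+Zb_1|^q.
\]
\end{lemma}
\begin{proof}
We may assume $b_1\ne0$. Then $|b_0+tb_1|^q=|b_1|^q((t-t_0)^2+\beta^2)^{q/2}$ with real $t_0$ and $\beta$. By continuity it suffices to treat $h(t)=((t-t_0)^2+\beta^2)^{q/2}$ with $\beta\ne0$. Writing $s=t-t_0$, we have
\[
h^{(4)}(t)=q(q-2)(s^2+\beta^2)^{q/2-4}\bigl((q-1)(q-3)s^4+6(q-3)\beta^2s^2+3\beta^4\bigr)\ge0.
\]
For the even function $e(t)=h(t)+h(-t)$ this implies $e'''\ge0$ on $[0,\infty)$. So $e'$ is convex there and $e'(0)=0$, which makes $e'(t)/t$ non-decreasing. Hence $u\mapsto e(\sqrt u)$ is convex. Jensen's inequality for $Z^2$ gives $e(1)\le\mathbb E\,e(Z)=2\,\mathbb E\,h(Z)$.
\end{proof}

\begin{theorem}\label{dunkl}
Let $1<p\le3/2$, let each $\kappa_i$ be $0$ or at least $1/2$, and put $\delta=d+2\langle\kappa\rangle$. Then, for $f\in L^2\cap L^p$,
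\[
\|\cF_\kappa f\|_q\le A_p^{\delta/2}\,\|[f]\|_p,\qquad\|[\cF_\kappa f]\|_q\le A_p^{\delta/2}\,\|f\|_p.
\]
Both inequalities are equalities for $f=e^{-|x|^2/2}$.
\end{theorem}
\begin{proof}
The norms $\|[\cdot]\|_p$ and $\|[\cdot]\|_q$ are dual to each other, so the second inequality follows from the first. We prove the first for functions with values in $\mC^n$, for all $n$, by induction on $d$.

Let $d=1$ and $k=\kappa_1$. If $k=0$, use Theorem \ref{beck}, Lemma \ref{tensor} and $\|f\|_p\le\|[f]\|_p$. Let $k\ge1/2$, so that $\delta=2k+1$. On the half-plane $\mR\times(0,\infty)$ with the measure $\mu_{0,2}\otimes\nu_{2k}$, consider $\cT=\cF_0\otimes H_{2k}$. By Theorem \ref{beck} and Lemmas \ref{tensor} and \ref{hankel}, its norm from $L^p$ to $L^q$ is at most $A_p^{\delta/2}$, also for vector-valued functions.

Let $r$ be the distance to the origin in the half-plane, and write the first coordinate as $u=rc$. The measure becomes the product of $\nu_\delta$ and a probability measure in $c$ with density proportional to $(1-c^2)^{k-1}$. Under the latter, $Z=\sqrt\delta\,c$ is symmetric and $\mathbb EZ^2=1$. If $f_e$ and $f_o$ are the even and odd parts of $f$, define
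\[
Jf=f_e(r)+Zf_o(r).
\]
Lemma \ref{comp} and H\"older's inequality give, respectively,
\begin{equation}\label{J}
\|f\|_q\le\|Jf\|_q,\qquad\|Jf\|_p\le\|[f]\|_p.
\end{equation}

We claim that $J\cF_k=\cT J$. The map $J$ sends $e^{-tx^2/2}$ to $e^{-tr^2/2}$, and $xe^{-tx^2/2}$ to $\sqrt\delta\,ue^{-tr^2/2}$. By Theorem \ref{eig} and scaling,
\[
\cF_k(e^{-tx^2/2})=t^{-\delta/2}e^{-y^2/2t},\qquad\cF_k(xe^{-tx^2/2})=-it^{-\delta/2-1}ye^{-y^2/2t}.
\]
By (\ref{hg}), $\cT$ acts on $e^{-tr^2/2}$ and $ue^{-tr^2/2}$ by the same formulas. The span of these functions of $x$, for $t>0$, is dense in $L^2$, and $J$ is an isometry for the $L^2$ norms. This proves the claim. With (\ref{J}) we obtain
\[
\|\cF_kf\|_q\le\|\cT Jf\|_q\le A_p^{\delta/2}\|Jf\|_p\le A_p^{\delta/2}\|[f]\|_p.
\]

Now let $d>1$, write $x=(x_1,x')$, and let $\cF^\flat$ be the Dunkl transform in $x'$. Define the $\mC^{2n}$-valued function $F(x)=2^{-1/2}(f(x_1,x'),f(-x_1,x'))$. The case $d=1$, applied for each $y'$, and (\ref{mink}) give
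\[
\|\cF_\kappa f\|_q\le A_p^{\kappa_1+1/2}\|\cF^\flat F\|_{L^q_{y'}L^p_{x_1}}\le A_p^{\kappa_1+1/2}\|\cF^\flat F\|_{L^p_{x_1}L^q_{y'}}.
\]
Apply the induction hypothesis to $F(x_1,\cdot)$ for each $x_1$. The quadratic mean of $|F|$ over the sign changes of $x'$ is $[f]$, which completes the induction.
\end{proof}

In particular, (\ref{BB}) holds under these hypotheses whenever $|f|$ or $|\cF_\kappa f|$ is $G$-invariant. On the line, a real-valued $f$ satisfies $\cF_kf(-y)=\overline{\cF_kf(y)}$, so that $|\cF_kf|$ is even. This gives the exact norm on real-valued functions.

\begin{corollary}
Let $k\ge1/2$ and $1<p\le3/2$. Every real-valued $f\in L^p(\mR,\mu_{k,2})$ satisfies $\|\cF_kf\|_q\le A_p^{k+1/2}\|f\|_p$, and the constant is the best possible.
\end{corollary}

\subsection{The $(\kappa,1)$-generalized Fourier transform}

For $a=1$ no restriction on the function is left. The two inequalities of Theorem \ref{dunkl} serve the two factors in Theorem \ref{fact}.

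\begin{theorem}\label{sign}
Let $m\ge2$, and let $G=\mZ_2^{m-1}$ act on the first $m-1$ coordinates of $\mR^m$. Suppose that each $\kappa_i$ is $0$ or at least $1/2$. Then, for $1<p\le3/2$,
\[
\|\cF_{\kappa,1}\|_{p\to q}=\biggl(\frac{p^{1/p}}{q^{1/q}}\biggr)^{m-1+2\langle\kappa\rangle}.
\]
\end{theorem}
\begin{proof}
The measure $\sigma_\kappa$ is a $G$-invariant probability measure. So on each sphere centred at the origin of $\mR^{m-1}$, every function $h$ satisfies $\|h\|_{L^2_\omega}=\|[h]\|_{L^2_\omega}\le\|[h]\|_{L^q_\omega}$. The second inequality of Theorem \ref{dunkl} now gives $M_p(\kappa)\le A_p^{\delta/2}$ with $\delta=m-1+2\langle\kappa\rangle$. Corollary \ref{red} and (\ref{lower}) finish the proof.
\end{proof}

\begin{remark}
For any other group that fixes a non-zero vector, Corollary \ref{red} reduces (\ref{BB}) with $a=1$ to the estimate $M_p(\kappa)\le A_p^{\delta/2}$. That estimate would follow from (\ref{BB}) for the Dunkl transform. We do not know it in general, and not for the dihedral groups $I_k$ with $k\ge3$.
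\end{remark}

\end{document}
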